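\documentclass[final,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\GF}{\mathrm{GF}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{frontmatter}
\title{Dimensions of narrow-sense BCH codes over $\GF(q)$ without coset leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Ding and Li determined the dimension of the narrow-sense primitive BCH code of
length $q^m-1$ for designed distances $\delta\le q^{\lceil m/2\rceil+1}$ by classifying
cyclotomic cosets. In this paper, we give a short, self-contained proof in which no coset
leader and no coset size is computed. The exponents of the zeros of the code are covered by
$m$ sets of equal size. No three of these sets meet, and the intersection of two is counted
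by integer points in a rectangle. The same two observations give a closed formula for all
$\delta\le q^{\lceil 2m/3\rceil}$. The method also recovers the narrow-sense dimension
formulas of Liu, Ding and Li for the lengths $(q^m-1)/(q-1)$ and $q^m+1$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In all that follows, $q$ is a prime power, $n>1$ is an integer coprime to $q$, and $\beta$
is an element of order $n$ in an extension of the finite field $\GF(q)$. For
$2\le\delta\le n$, the \emph{narrow-sense BCH code} $\C_{(q,n,\delta)}$ with \emph{designed
distance} $\delta$ is the cyclic code of length $n$ over $\GF(q)$ generated by the monic
polynomial of least degree in $\GF(q)[x]$ that vanishes at
$\beta,\beta^2,\ldots,\beta^{\delta-1}$. The code is \emph{primitive} if $n=q^m-1$ and
\emph{projective} if $n=(q^m-1)/(q-1)$.

These codes go back to Hocquenghem \cite{Hoc} and to Bose and Ray-Chaudhuri \cite{BRC}, and
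in the nonbinary case to Gorenstein and Zierler \cite{GZ}. In the primitive case, Mann
\cite{Mann} found the dimension when $\delta$ is a power of $q$. For arbitrary $\delta$ it
can be computed by Berlekamp's recursion \cite{Ber}, which rests on a decomposition of
cyclic words, or by the branching programs of \cite{KKS}. A closed formula for
$\delta\le q^{\lceil m/2\rceil}$ is given in \cite{YH,AKS}.

The main theorem of Liu, Ding and Li \cite[Theorems 16--18]{LDL} gives closed formulas for
$\delta\le q^{\lceil m/2\rceil+1}$, for $m=2$ and for all $m\ge4$. Their proof builds on the
earlier range and on nine auxiliary statements about the leaders and sizes of cyclotomic
cosets, and the final count for odd $m$ is left to the reader. Zheng, Sze and Huang
\cite{ZSH1} reached $\delta\le q^{\lceil 2m/3\rceil}$ by a finer classification of the same
kind. Lengths $(q^m-1)/\lambda$ with $\lambda\mid q-1$ are treated in this way in
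\cite{ZSK,ZSH2}.

In this paper, we prove the main theorem of \cite{LDL} in full (Theorems \ref{thm-even} and
\ref{thm-odd}) from two short lemmas. The proof ends with Theorem \ref{thm-odd}. It uses no
classification of cosets, no recursion, and no earlier result on dimensions. The rest of
the paper treats $m=3$, the range of \cite{ZSH1}, and the other two lengths of \cite{LDL}.

The ingredients have precedents. Discarding multiples of $q$ is standard \cite{YH,AKS}, and
integers are split into two blocks of digits in \cite{ZSH1,ZSH2} to describe those that are
not coset leaders. Inclusion--exclusion over the occurrences of a pattern in a word
underlies the cluster method \cite{GJ} and its cyclic version \cite{EZ}. In the form of
binomial inversion, it was applied in \cite{ZZWY} to primitive BCH codes whose designed
distance has a single nonzero $q$-adic digit. Our contribution is to apply it to the sets
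$q^tS$ defined below, for which the classification becomes unnecessary.

\section{A general result on the dimension of BCH codes}

We write $[x,y]$ for the set of integers $a$ with $x\le a\le y$, and $x^+$ for
$\max\{x,0\}$. For an integer $x\ge0$, let
$$N(x)=x-\lfloor x/q\rfloor,$$
the number of integers in $[1,x]$ that are not divisible by $q$. We always put
$D=\delta-1$ and denote the $q$-adic expansion of $D$ by $\sum_t\delta_tq^t$. The number
$N(D)$ is called $\delta_{Nq}$ in \cite{LDL}.

Identify $\Z_n$ with $[0,n-1]$. The roots of the generator polynomial are the conjugates
of $\beta,\ldots,\beta^D$, and they are simple. Hence
$$\dim(\C_{(q,n,\delta)})=n-|T|,\qquad\text{where }
T=\{aq^t \bmod n : a\in[1,D],\ t\ge0\}.$$
Define
$$S=\{a\in[1,D] : q\nmid a\}\subseteq\Z_n,\qquad
p_j=|S\cap q^jS|=|\{a\in S: q^ja\bmod n\in S\}|.$$

\begin{lemma}\label{lem-ie}
Let $M$ be a positive integer with $q^M\equiv1\pmod n$. Then $p_j=p_{M-j}$ for
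$1\le j<M$. If $p_ip_jp_k=0$ for all positive integers $i,j,k$ with $i+j+k=M$, then
\begin{equation}\label{eq-dim}
\dim(\C_{(q,n,\delta)})=n-M\,N(D)+\frac M2\sum_{j=1}^{M-1}p_j .
\end{equation}
\end{lemma}

\begin{proof}
Each integer in $[1,D]$ is an element of $S$ times a power of $q$, so $T$ is the union of
the sets $q^tS$ with $t\in\Z_M$. Multiplication by $q$ permutes $\Z_n$. Thus
$|q^tS|=N(D)$ and $|q^tS\cap q^{t+j}S|=p_j$ for all $t$, and taking $t=M-j$ gives
$p_{M-j}=p_j$.

Three distinct indices cut the cycle $\Z_M$ into arcs whose lengths $i,j,k$ add up to $M$.
A common element of the three corresponding sets would make $p_i$, $p_j$ and $p_k$ all
positive. Hence no three of the sets meet, and inclusion--exclusion gives
$|T|=M\,N(D)-\frac M2\sum_{j=1}^{M-1}p_j$, because the pairs $(t,t+j)$ list each unordered
pair of indices twice.
\end{proof}

\section{The primitive case $n=q^m-1$}

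In this section, $n=q^m-1$ with $m\ge2$, and Lemma \ref{lem-ie} is used with $M=m$.

\subsection{An auxiliary result about the intersections $S\cap q^jS$}

\begin{lemma}\label{lem-rect}
Let $i,j\ge1$ with $i+j=m$, and write
$$D=Aq^i+r=Bq^j+s,\qquad 0\le r<q^i,\quad 0\le s<q^j.$$
Then $p_j$ is the number of pairs $(u,v)\in[1,A]\times[1,B]$ with $q\nmid u$ and
$q\nmid v$ such that
$$\textup{(a)}\ \ v\le r\ \text{ if }u=A,\qquad\qquad
\textup{(b)}\ \ u\le s\ \text{ if }v=B.$$
Moreover, $p_j=0$ if $D\le q^{\max\{i,j\}}$.
\end{lemma}

\begin{proof}
Write $a\in[1,n-1]$ as $a=uq^i+v$ with $0\le u<q^j$ and $0\le v<q^i$. Since
$q^m\equiv1\pmod n$, the residue of $q^ja$ modulo $n$ is
$$a'=vq^j+u.$$
Thus $a\in S$ if and only if $q\nmid v$, $u\le A$ and (a) holds. Likewise, $a'\in S$ if and
only if $q\nmid u$, $v\le B$ and (b) holds. Together these conditions force $u,v\ge1$.
Conversely, every pair in the statement arises from some $a$, as $D<n$ gives $A<q^j$ and
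$B<q^i$. Finally, $u,v\ge1$ implies $a>q^i$ and $a'>q^j$, which proves the last assertion.
\end{proof}

\subsection{Primitive BCH codes with $\delta\le q^{\lceil m/2\rceil+1}$}

\subsubsection{The case of even $m$}

The following theorem is \cite[Theorem 17]{LDL} for $m\ge4$. For $m=2$ it becomes
\cite[Theorem 16]{LDL} on substituting $N(D)=(q-1)\delta_1+\delta_0$.

\begin{theorem}\label{thm-even}
Let $m=2h\ge2$ and $2\le\delta\le\min\{q^{h+1},n\}$. Then
$$\dim(\C_{(q,n,\delta)})=n-m\,N(D)+\frac m2\,E,$$
where $E=0$ if $D\le q^h$, and otherwise
$$E=\begin{cases}
\delta_h^2, & \text{if } D\ge\delta_h(q^h+1);\\
(\delta_h-1)^2+2\delta_0, & \text{if } D<\delta_h(q^h+1).
\end{cases}$$
\end{theorem}

\begin{proof}
Since $D<q^{h+1}$, Lemma \ref{lem-rect} gives $p_j=0$ for $j\ne h$, and also $p_h=0$ if
$D\le q^h$. As $3h>m$, Lemma \ref{lem-ie} yields the formula with $E=p_h$.

Let $D>q^h$. In Lemma \ref{lem-rect} with $i=j=h$, we have $A=B=\delta_h\in[1,q-1]$ and
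$r=s=D-\delta_hq^h$. If $r\ge A$, all $A^2$ pairs are counted. If $r<A$, then
$r=\delta_0$, and we count the $(A-1)^2$ pairs with $u,v<A$ together with the $2r$ pairs
$(A,w)$ and $(w,A)$ with $w\in[1,r]$.
\end{proof}

\subsubsection{The case of odd $m$}

The next theorem is \cite[Theorem 18]{LDL}, with the same five cases.

\begin{theorem}\label{thm-odd}
Let $m=2h+1\ge5$ and $2\le\delta\le q^{h+2}$. Put $A=\delta_{h+1}$ and $r=D-Aq^{h+1}$.
Then
$$\dim(\C_{(q,n,\delta)})=n-m\,N(D)+mE,$$
where $E=0$ if $D\le q^{h+1}$, and otherwise
$$E=\begin{cases}
(q-1)\bigl(A(A-1)+\delta_1\bigr)+\delta_0, & \text{if } r<qA;\\
(q-1)A^2, & \text{if } qA\le r<q^h;\\
(q-1)A^2+(\delta_h-1)A+\delta_0, & \text{if } q^h\le r<\delta_hq^h+A;\\
(q-1)A^2+\delta_hA, & \text{if } \delta_h\ge1 \text{ and } r\ge\delta_hq^h+A.
\end{cases}$$
\end{theorem}

\begin{proof}
Since $D<q^{h+2}$, Lemma \ref{lem-rect} gives $p_j=0$ for $j\notin\{h,h+1\}$, and also
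$p_h=0$ if $D\le q^{h+1}$. As $3h>m$ and $p_{h+1}=p_h$, Lemma \ref{lem-ie} yields the
formula with $E=p_h$.

Let $D>q^{h+1}$. In Lemma \ref{lem-rect} with $(i,j)=(h+1,h)$, we have
$$A\in[1,q-1],\qquad B=qA+\delta_h<q^2\le q^h,\qquad r=\delta_hq^h+s.$$
So there are $A$ choices for $u$ and $N(B)=(q-1)A+\delta_h$ choices for $v$ before (a) and
(b) are imposed.

If $\delta_h=0$, that is, $r<q^h$, then $B=qA$ is a multiple of $q$ and only (a) matters.
Hence
$$p_h=(A-1)(q-1)A+N(\min\{r,qA\}).$$
The last term is $(q-1)\delta_1+\delta_0$ if $r<qA$, and $(q-1)A$ otherwise. This gives the
first two lines.

If $\delta_h\ge1$, then $r>B$ and only (b) matters. As $q\nmid B$, we get
$$p_h=A\bigl((q-1)A+\delta_h\bigr)-(A-s)^+.$$
Since $s=\delta_0$ whenever $s<A$, this gives the last two lines.
\end{proof}

This completes the proof of the main theorem of \cite{LDL}.

\subsubsection{The case $m=3$}

No dimension formula is stated in \cite{LDL} for $m=3$. Here three of the sets $q^tS$ can
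meet, but a direct count is easy.

\begin{proposition}\label{prop-three}
Let $m=3$, $2\le\delta\le n$ and $e=q-1-\delta_2$. The dimension of $\C_{(q,n,\delta)}$ is
$(e+1)^3$ if $D<\delta_2(q^2+q+1)$, and otherwise it is
$$e^3+3e(q-1-\delta_1)+3\bigl(q-1-\max\{\delta_0,\delta_2\}\bigr).$$
\end{proposition}

\begin{proof}
Represent the residues by $1,\ldots,n$, written with three $q$-adic digits. Multiplication
by $q$ rotates the digits, so the dimension is the number of words all of whose rotations
exceed $D$. Only words with all digits at least $\delta_2$ can qualify, and in the first
case all of them do.

In the second case, $\delta_1\ge\delta_2$ and the word $(\delta_2,\delta_2,\delta_2)$ fails.
The $e^3$ words with all digits above $\delta_2$ qualify. Each remaining word has three
distinct rotations, the least being $(\delta_2,y,z)$ with $y\ge\delta_2$ and $z>\delta_2$.
This exceeds $D$ exactly when $y>\delta_1$, or $y=\delta_1$ and $z>\delta_0$.
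\end{proof}

\subsection{Primitive BCH codes with $\delta\le q^{\lceil 2m/3\rceil}+1$}

The two lemmas also give a single formula, for both parities of $m$, throughout the range
first settled in \cite{ZSH1}. Put $\chi(x)=0$ if $q\mid x$, and $\chi(x)=1$ otherwise.

\begin{theorem}\label{thm-large}
Let $2\le\delta\le\min\{q^{\lceil2m/3\rceil}+1,n\}$. Then \eqref{eq-dim} holds with $M=m$
and
$$p_j=N(A)N(B)-\chi(A)\bigl(N(B)-N(r)\bigr)^+-\chi(B)\bigl(N(A)-N(s)\bigr)^++\varepsilon.$$
Here $A,B,r,s$ are as in Lemma \ref{lem-rect}, and $\varepsilon=\chi(A)\chi(B)$ if $r<B$
and $s<A$, while $\varepsilon=0$ otherwise.
\end{theorem}

\begin{proof}
Among three positive integers with sum $m$, one satisfies $j\le m/3$. Then
$D\le q^{m-j}$, so $p_j=0$ by Lemma \ref{lem-rect}, and Lemma \ref{lem-ie} applies. From
the $N(A)N(B)$ pairs in the rectangle with $q\nmid u$ and $q\nmid v$, the formula removes
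those that violate (a) and those that violate (b). It then restores the corner $(A,B)$ if
this was removed twice.
\end{proof}

For example, let $q=2$, $m=8$ and $\delta=63$. Then $N(D)=31$, $p_3=p_4=p_5=4$, and the
other $p_j$ vanish. The dimension is $255-8\cdot31+4\cdot12=55$.

\section{The projective case $n=(q^m-1)/(q-1)$}

In this section, $n=(q^m-1)/(q-1)$. We recover \cite[Theorem 33]{LDL}, passing to the
modulus $q^m-1$ as in \cite{ZSK,ZSH2}.

\begin{theorem}\label{thm-proj}
Let $m=2h+1\ge5$ and $\delta=kq^h+1$ with $1\le k\le q$. Then
$$\dim(\C_{(q,n,\delta)})=n-m\,N(D)+mE,\qquad
E=\begin{cases}
k(k-1)-(2k-q)^+, & \text{if } k<q;\\
(q-1)(q-2), & \text{if } k=q.
\end{cases}$$
\end{theorem}

\begin{proof}
The map $a\mapsto(q-1)a$ identifies $\Z_n$ with the multiples of $q-1$ in $\Z_{q^m-1}$. It
commutes with multiplication by $q$, and $q\mid a$ if and only if $q\mid(q-1)a$. Hence
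$p_j$ counts those pairs of Lemma \ref{lem-rect}, applied to $(q-1)D$ in place of $D$, for
which $q-1$ divides $uq^i+v$, or equivalently $u+v$. Since $(q-1)D<q^{h+2}$, the formula
holds with $E=p_h$, as in the proof of Theorem \ref{thm-odd}.

For $(i,j)=(h+1,h)$ we have $A=k-1$, $r=(q-k)q^h$, $B=k(q-1)$ and $s=0$. Condition (b) says
that $v<B$. Condition (a) is void if $k<q$, because then $r>B$, and it excludes $u=A$ if
$k=q$. So $u$ ranges over $[1,K]$, where $K=\min\{k-1,q-2\}$. For each such $u$, exactly
$k$ integers $v\in[1,B-1]$ satisfy $q-1\mid u+v$.

We must still discard the pairs with $q\mid v$. The multiples of $q$ in $[1,B-1]$ are the
numbers $v=qw$ with $w\in[1,K]$, and for them the divisibility condition reads $u+w=q-1$.
This equation has $(2K-q+2)^+$ solutions in $[1,K]^2$. Thus $p_h=kK-(2K-q+2)^+$, which is
the stated value.
\end{proof}

\section{The case $n=q^m+1$}

In this section, $n=q^m+1$ and Lemma \ref{lem-ie} is used with $M=2m$. We recover the
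narrow-sense dimensions in \cite[Theorems 38 and 39]{LDL} for $m\ge4$.

\begin{theorem}\label{thm-anti}
Let $m\ge4$, $h=\lfloor m/2\rfloor$ and $2\le\delta\le q^{m-h}$. Then
$$\dim(\C_{(q,n,\delta)})=n-2m\,N(D)+2mE,\qquad
E=\begin{cases}
0, & \text{if $m$ is even};\\
(D-q^{h+1}+q)^+, & \text{if $m$ is odd}.
\end{cases}$$
\end{theorem}

\begin{proof}
By symmetry it suffices to find $p_j$ for $1\le j\le m$. Let $a,a'\in S$, so that
$a,a'<q^{m-h}$. If $j\le h$, then $q^ja$ is a multiple of $q$ smaller than $n$, whence
$p_j=0$.

Let $j>h$ and $t=m-j$, so that $0\le t\le m-h-1\le h$. As $q^m\equiv-1\pmod n$, we have
$q^ja\equiv a'\pmod n$ if and only if $n$ divides $a+q^ta'$. This positive integer is less
than $(q^t+1)q^{m-h}$, so it is less than $n$ if $t<h$ and less than $2n$ if $t=h$. Hence
$p_j=0$ unless $m=2h+1$ and $j=h+1$, which settles the case of even $m$.

In the remaining case the condition is $a+q^ha'=q^m+1$. Its solutions with
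$0<a,a'<q^{h+1}$ are $a=cq^h+1$, $a'=q^{h+1}-c$ with $c\in[1,q-1]$. Neither number is
divisible by $q$, and $a\le a'$. Therefore $p_{h+1}=p_{3h+1}=(D-q^{h+1}+q)^+$. Since
$h\ge2$, no sum of three terms from $\{h+1,3h+1\}$ equals $2m=4h+2$, and Lemma
\ref{lem-ie} applies.
\end{proof}

The formula is stated in \cite{LDL} for $m=3$ as well, but there $3(h+1)=2m$ and it can
fail. For $q=2$, $n=9$ and $\delta=4$ it gives $3$, whereas $T=\Z_9\setminus\{0\}$ and the
dimension is $1$.

\section{Conclusions and remarks}

We derived the dimensions of the narrow-sense primitive BCH codes in \cite{LDL} from two
terms of inclusion--exclusion and a count of points in a rectangle (Theorems
\ref{thm-even} and \ref{thm-odd}). The proofs in \cite{LDL,ZSH1} have to identify both the
integers that are not coset leaders and the cosets of size $m/2$. Here both are absorbed in
the numbers $p_j$, which are unchanged when the two blocks of digits are exchanged, so a
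rotation is never compared with the original word.

The argument also explains the exponent $2m/3$ in \cite{ZSH1}: up to that point, no three
of the sets $q^tS$ meet. Beyond it, further terms of inclusion--exclusion may be needed.
The results of \cite{LDL} on minimum distances and on codes that are not narrow-sense, and
those of \cite{ZSH1} on Bose distances, are not addressed here.

\end{document}
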